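\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Asymptotic minimality and regular variation]
{Asymptotic minimality, regular variation of $L^2$ integrals and
Jonsson-Musta\c{t}\u{a}'s conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32U05 32A36 32D15 32W05}
\keywords{concavity, minimal $L^2$ integral, regular variation,
Jonsson-Musta\c{t}\u{a}'s conjecture, Ohsawa measure}

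\begin{abstract}
Let $\psi$ be plurisubharmonic and $F$ holomorphic. Bao-Guan-Yuan proved that
the minimal $L^2$ integrals on the sublevel sets of $\psi-2\log|F|$ are
concave. As the minimal integral is at most the actual one, they obtained a
sharp lower bound for the volume in Jonsson-Musta\c{t}\u{a}'s conjecture.

We prove the reverse inequality, asymptotically and with constant $1$, with no
assumption on the singularities of $\psi$. It follows that the normalized
volume in the conjectures of Demailly-Koll\'ar and Jonsson-Musta\c{t}\u{a} has
a limit in $(0,+\infty]$ on all but countably many balls, and that the volume
is regularly varying on almost every ball. We also show that the limit
defining the Ohsawa measure exists for every log canonical
quasi-plurisubharmonic function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds and motivations}

Let $D\subset\mathbb C^n$ be a domain containing the origin $o$, let
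$\psi\not\equiv-\infty$ be plurisubharmonic on $D$, and let $F\not\equiv0$ be
holomorphic on $D$. We write $\mu$ for the Lebesgue measure and $\cI(\psi)$ for
the sheaf of holomorphic germs $h$ with $|h|^2e^{-\psi}$ locally integrable.
This sheaf is coherent \cite{Nadel}, and it has the strong openness property
$\cI(\psi)=\bigcup_{p>1}\cI(p\psi)$ of Guan-Zhou \cite{GZ1}. The jumping number
$c_z^F(\psi)$ is the supremum of the $c$ for which $|F|^2e^{-2c\psi}$ is
integrable near $z$. Jonsson-Musta\c{t}\u{a} \cite{JM} proposed the following
statement, whose case $F\equiv1$ is due to Demailly-Koll\'ar \cite{DK}.

\medskip
\noindent\textbf{Conjecture J-M.} \emph{If $c=c_o^F(\psi)$ is finite, then
$r^{-2}\mu(\{c\psi-\log|F|<\log r\})$ stays away from $0$ for $r\in(0,1)$.}
\medskip

It was proved by Guan-Zhou \cite{GZ2}. Guan \cite{G} found the sharp bound for
$F\equiv1$ by showing that minimal $L^2$ integrals on sublevel sets are concave.
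Bao-Guan-Yuan \cite{BGY} extended the concavity to modules at boundary points
of the sublevel sets of $\psi-2\log|F|$, and found the sharp bound for all $F$.
Guan-Mi-Yuan \cite{GMY} then allowed weights, gains, arbitrary sets of base
points and weakly pseudoconvex K\"ahler manifolds.

These results bound the volume from one side only, since they pass through the
inequality ``minimal integral $\le$ actual integral''. A single function is
known to be minimal on all sublevel sets when the concave function is exactly
linear \cite[Corollary 1.4]{GMY}; see \cite{BGY8} for partial linearity. For
$\psi=\log\sum|g_l|^2$, resolution of singularities gives the asymptotics of the
volume \cite{AGV,DK}. For general $\psi$ we know of no result that prevents the
normalized volume from oscillating. The same difficulty affects the Ohsawa
measure \cite{O,D15}: for non-analytic singularities, Kim-Wang \cite{KW} leave
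its existence aside and work with an upper limit.

\begin{Question}\label{Q}
For an arbitrary $\psi$, do the minimal $L^2$ integrals give the true
asymptotics of the $L^2$ integrals on the sublevel sets? Does the quotient in
Conjecture J-M converge as $r\to0$?
\end{Question}

We show that the answer is yes.

\subsubsection{Formulations}

For $U\subset D$ put $U^*=U\setminus\{F=0\}$. Set
\[
\Psi:=\psi-2\log|F|\ \text{ on }D^*,\qquad \Omega_t:=\{z\in D^*:\Psi(z)<-t\}.
\]
Let $a\ge0$ and $z\in D$, and let $g$ be holomorphic on the part of some
$\Omega_t$ near $z$. As in \cite{BGY}, $g_z\in I(a\Psi)_z$ means that
$|g|^2e^{-a\Psi}$ is integrable on $W\cap\Omega_{t'}$ for some $t'$ and some
neighborhood $W$ of $z$. This is an open condition on $z$, and $z$ may be a
boundary point of every $\Omega_t$. For an integer $k>a>0$,
\begin{equation}\label{eq:scale}
a\Psi=\big(a\psi+2(k-a)\log|F|\big)-2\log|F^k|
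\end{equation}
has the same form as $\Psi$. So nothing is lost by stating the theorems for
$a=1$.

Throughout, $f$ is holomorphic on $\Omega_0$ and square integrable on
$L\cap\Omega_0$ for every compact $L\subset D$. Put
\[
a_z:=\sup\{a\ge0:f_z\in I(a\Psi)_z\}.
\]
For a lower semicontinuous $\chi\ge0$ on $D$ and $t\ge0$, define
\begin{align*}
V_\chi(t)&:=\int_{\Omega_t}\chi|f|^2,\\
G_\chi(t)&:=\inf\Big\{\int_{\Omega_t}\chi|\tilde f|^2:\
\tilde f\in\cO(\Omega_t\cap\{\chi>0\}),\
(\tilde f-f)_z\in I(\Psi)_z\text{ if }\chi(z)>0\Big\},\\
G_o(t)&:=\inf\Big\{\int_{\Omega_t}|\tilde f|^2:\
\tilde f\in\cO(\Omega_t),\ (\tilde f-f)_o\in I(\Psi)_o\Big\}.
\end{align*}
We write $V_U$, $G_U$ when $\chi$ is the indicator of an open set $U$, and use
$V_L$ for compact $L$ in the same way. Clearly $G_\chi\le V_\chi$ and
$G_o\le V_D$. The function $G_o$ is $G(t;\Psi,I(\Psi)_o,f)$ of \cite{BGY}. The
main theorem of \cite{BGY} says that $G_o(-\log r)$ is concave when $D$ is
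pseudoconvex and $G_o$ is finite. By \cite{GMY} the same holds for $G_U$ when
$U$ is pseudoconvex.

\subsection{Asymptotic minimality and regular variation}

All asymptotic notation in $t$ refers to $t\to+\infty$, and $A\sim B$ means
$A/B\to1$. Our first theorem reverses the inequality $G\le V$.

\begin{Theorem}\label{thm:A}
\textup{(1)} If $L$ is a compact subset of an open set $U\subset D$, there is
$\gamma>0$ such that
\[
V_L(t)\le(1+o(1))\,G_U(t)+O(e^{-(1+\gamma)t}).
\]

\textup{(2)} If $f_o\notin I(\Psi)_o$, there is a neighborhood $W$ of $o$ with
$V_W(t)\le(1+o(1))G_o(t)$. If in addition $|f|^2e^{-\Psi}$ is integrable on
$\Omega_0\setminus W'$ for every neighborhood $W'$ of $o$, then
\[
G_o(t)\sim\int_{\Omega_t}|f|^2 .
\]
\end{Theorem}

In the last case, for pseudoconvex $D$, the integral of $f$ itself is thus
asymptotic to a concave function of $r=e^{-t}$. To treat non-isolated
singularities we need a mild condition on the cutoff. Let $\omega_\delta(z)$ be
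the oscillation of $\chi$ on the ball $B(z,\delta)$.

\begin{Definition}
A bounded lower semicontinuous $\chi\ge0$ with compact support in $D$ is
\emph{admissible} if $a_z\ge1$ on $\operatorname{supp}\chi$ and there is
$\alpha>0$ such that, for every $b<1$,
\[
\int_{\Omega_0}\omega_\delta|f|^2e^{-b\Psi}=O(\delta^\alpha)\qquad(\delta\to0).
\]
\end{Definition}

Every H\"older continuous $\chi\ge0$ with compact support on which $a_z\ge1$
is admissible. For nonnegative functions we write $A\approx B$ if
$A-B=o(1+B)$.

\begin{Theorem}\label{thm:B}
Let $\chi$ be admissible, and put $\ell(t):=e^tV_\chi(t)$. Then
\begin{enumerate}
\item $e^tG_\chi(t)\approx\ell(t)$;
\item $\inf_{t'\ge t}\ell(t')\approx\ell(t)$, so $\lim\ell(t)$ exists in
$[0,+\infty]$;
\item $\ell(t+s)\approx\ell(t)$, locally uniformly in $s\in\mathbb R$.
\end{enumerate}
If $a_z=1$ at some point where $\chi(z)>0$, then $\lim\ell(t)>0$, and $\approx$
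may be replaced by $\sim$.
\end{Theorem}

So at the jumping number the minimal and the actual integral are equivalent,
and both are regularly varying of index $1$ in $r=e^{-t}$. The examples in
Section \ref{sec:eg} show that the limit can be infinite, that (3) holds with
no general rate, and that the condition on $\omega_\delta$ cannot be dropped.

\subsection{Applications}

\subsubsection{The volume in Jonsson-Musta\c{t}\u{a}'s conjecture}

A function $\Lambda>0$ is \emph{slowly varying} if
$\Lambda(\sigma r)/\Lambda(r)\to1$ as $r\to0$, for every $\sigma>0$. Write
$B_R=B(o,R)$, and consider only radii with $B_R\Subset D$.

\begin{Corollary}\label{c:JM}
Assume $c:=c_o^F(\psi)<+\infty$, and put
\[
M_U(r):=\mu(U\cap\{c\psi-\log|F|<\log r\}).
\]
Form $G_{B_R}$ with $\Psi=2c\psi-2\log|F|$ and $f\equiv1$.
\begin{enumerate}
\item For all $R$ outside a countable set,
\[
\lim_{r\to0}\frac{M_{B_R}(r)}{r^2}=\lim_{t\to+\infty}e^tG_{B_R}(t)\in(0,+\infty].
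\]
\item For almost every $R$ we have $M_{B_R}(r)=r^{2a}\Lambda(r)$, where
$a=\min_{\overline{B_R}}a_z\in(0,1]$, and $\Lambda$ is slowly varying and
equivalent to a function that does not decrease as $r\downarrow0$. If
$c_z^F(\psi)\ge c$ on $\overline{B_R}$, then $a=1$.
\item If $U\Subset D$ is any neighborhood of $o$ with $c_z^F(\psi)>c$ on
$\overline U\setminus\{o\}$, then $M_U(r)=r^2\Lambda(r)$ with $\Lambda$ as in
\textup{(2)}. In particular $r^{-2}M_U(r)$ has a limit in $(0,+\infty]$.
\end{enumerate}
\end{Corollary}

The sharp constant of \cite{BGY} for the ball $B_R$ is at most the value at
$t=0$ of the nondecreasing function $e^tG_{B_R}(t)$. Part (1) says that the
value at $t=+\infty$ is the exact answer. The case $F\equiv1$ concerns the
conjecture of Demailly-Koll\'ar. We do not know whether exceptional radii
really occur among the small ones.

\subsubsection{Bergman kernels of sublevel sets}

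\begin{Corollary}\label{c:K}
Let $F\equiv1$. Assume that $e^{-b\psi}$ is integrable near $o$ exactly when
$b<1$, and that $e^{-\psi}$ is integrable on $\Omega_0\setminus W$ for every
neighborhood $W$ of $o$. Then the Bergman kernel of $\Omega_t=\{\psi<-t\}$
satisfies $K_{\Omega_t}(o,o)\,\mu(\Omega_t)\to1$.
\end{Corollary}

\subsubsection{Existence of the Ohsawa measure}

\begin{Corollary}\label{c:O}
Let $X$ be a complex manifold with a smooth volume form $dV$. Let $\Theta$ be
quasi-plurisubharmonic on $X$, with $e^{-b\Theta}$ locally integrable for all
$b<1$. Then for every H\"older continuous $\chi\ge0$ with compact support,
\[
\lim_{t\to+\infty}\int_{\{-t-1<\Theta<-t\}}\chi e^{-\Theta}dV
\]
exists in $[0,+\infty]$. On the open set where the measures
$\mathbb I_{\{-t-1<\Theta<-t\}}e^{-\Theta}dV$ stay locally bounded, they
converge weakly to a Radon measure.
\end{Corollary}

\subsubsection*{Method}

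Treating the sublevel sets as a one-parameter family of Hilbert spaces goes
back to Berndtsson \cite{B}, Berndtsson-Lempert \cite{BL} and Guan \cite{G}. We
localize this family to small balls with Gaussian weights and pass to a limit.
Concavity bounds the decay of the quotient by $I(a\Psi)$ from one side. A
uniform version of strong openness bounds the decay of $I(a\Psi)$ itself from
the other side, with a gap. We deduce that the two parts stay orthogonal at
all levels. Since jumping numbers can accumulate \cite{GL}, this is proved by
a continuous induction on $a$. Unlike \cite{BGY}, we use the strong openness
theorem and do not reprove it.

\section{Preparations}

For $U\Subset D$ open, $a\ge0$ and $t\ge0$, let
\[
A^a(U,t):=\{g\in\cO(U\cap\Omega_t)\cap L^2(U\cap\Omega_t):
g_z\in I(a\Psi)_z\text{ for all }z\in U\}.
\]
We write $x_+=\max\{x,0\}$.

\subsection{$L^2$ methods}

The first lemma is an untwisted form of the cutoff construction in
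\cite{GZ2,BGY}. Its proof is in the Appendix.

\begin{Lemma}\label{l:L2}
Let $B\Subset D$ be a ball, $\varphi$ a smooth plurisubharmonic function near
$\overline B$, $T\ge0$, $x:=\Psi+T$ and $0\le a<p$. Let
$\theta:\mathbb R\to[0,1]$ be smooth and nonincreasing, equal to $1$ on
$(-\infty,-\sigma]$ and to $0$ near $[0,+\infty)$. Put
$\lambda(y):=ay+(p-a)\int_{-\infty}^y(1-\theta)$. Then for $g\in A^0(B,T)$
there is $h\in\cO(B^*)$ with
\[
\int_{B^*}|h-\theta(x)g|^2e^{-\lambda(x)-\varphi}
\le\frac1{p-a}\int_{B^*}|\theta'(x)|\,|g|^2e^{-\lambda(x)-\varphi}.
\]
\end{Lemma}

Note that $0\le\lambda(y)-\max\{ay,py\}\le(p-a)\sigma$. We use the concavity
theorem in the following form.

\begin{Lemma}[{\cite[Theorem 1.2]{GMY}, \cite[Theorem 1.6, Lemma 2.11]{BGY}}]
\label{l:concave}
Let $B,\varphi$ be as above, $a>0$ and $u\in A^0(B,t_0)$. For $t\ge t_0$ put
\[
d(t):=\inf\Big\{\int_{B\cap\Omega_t}|u-v|^2e^{-\varphi}:v\in A^a(B,t)\Big\}.
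\]
Then $d$ is a concave function of $e^{-at}$, so $e^{at}d(t)$ is nondecreasing.
If $u_z\notin I(a\Psi)_z$ for some $z\in B$, then $d(t)>0$.
\end{Lemma}

Here the cited results are applied to $a\Psi$, written as in \eqref{eq:scale},
and in \cite{GMY} every point of $B$ is taken as a base point.

\subsection{The modules $I(a\Psi)$}

For an integer $k>a\ge0$ define the plurisubharmonic function
\[
\Phi_a:=\max\{a\psi+2(k-a)\log|F|,\ k\psi\}.
\]
The next lemma is a variant of the correspondence in
\cite[Section 2.2]{BGY}.

\begin{Lemma}\label{l:dict}
Let $B\Subset D$ be a ball, and let $h\in\cO(B^*)$ satisfy
$\int_B|h|^2e^{-k\Psi_+}<+\infty$. Then $H:=hF^k$ extends holomorphically to
$B$. For $z\in B$ we have $H_z\in\cI(\Phi_a)_z$ if and only if
$h_z\in I(a\Psi)_z$.
\end{Lemma}

\begin{proof}
On $B^*$ we have
\begin{equation}\label{eq:dict}
|H|^2=|h|^2e^{-k\Psi_+}\max\{e^\psi,|F|^2\}^k,\qquad
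|H|^2e^{-\Phi_a}=|h|^2e^{-\max\{a\Psi,k\Psi\}}.
\end{equation}
By the first identity $H\in L^2$, so it extends. The right side of the second
identity is integrable on $B\setminus\Omega_t$ for every $t$, and equals
$|h|^2e^{-a\Psi}$ on $\Omega_0$.
\end{proof}

\begin{Lemma}\label{l:div}
Let $g_1,\dots,g_m$ be holomorphic near a closed ball $\overline W$, not all
zero, and let $\mathfrak a$ be the ideal sheaf they generate. There are
$C,N,\delta_0>0$ such that
\[
|H(z)|^2\le C\delta^{-N}\sum_l|g_l(z)|^2\sup_{B(z,\delta)}|H|^2
\]
for $z\in\overline W$, $0<\delta<\delta_0$ and
$H\in\Gamma(B(z,\delta),\mathfrak a)$.
\end{Lemma}

\begin{proof}
Let $\pi$ be a proper modification that makes $\mathfrak a$ locally monomial
\cite{H,BM}. Cover $\pi^{-1}(\overline W)$ by finitely many coordinate
polydiscs such that, on slightly larger ones, $\pi$ is Lipschitz and
$\pi^*\mathfrak a$ is generated by a monomial $y^\beta$, with $|y^\beta|^2$
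comparable to $\sum|g_l\circ\pi|^2$. Take $y\in\pi^{-1}(z)$. For a fixed $c>0$,
the polydisc of radius $4c\delta$ about $y$ is mapped into $B(z,\delta)$, and
$(H\circ\pi)/y^\beta$ is holomorphic on it. For each $i$, one of the circles
about $y_i$ of radii $c\delta$ and $3c\delta$ has distance at least $c\delta$
from $0$. The maximum principle on the product of these circles gives
$|H(z)|\le|y^\beta|(c\delta)^{-|\beta|}\sup_{B(z,\delta)}|H|$.
\end{proof}

For $w\in D$ and small $\rho>0$ put
\[
\varphi_{w,\rho}(z):=|z-w|^2/\rho^3 .
\]
The following lemma is a strong openness property that is uniform in the level.

\begin{Lemma}\label{l:open}
Let $L\subset D$ be compact and $a\ge0$. There are $a^*>a$ and
$C_0,C,N,\rho_0>0$ with the following property. Let $w\in L$, $0<\rho<\rho_0$,
$0<\tau<1$, $T\ge0$, $B=B(w,\rho)$ and $\varphi=\varphi_{w,\rho}$. Then every
$g\in A^a(B,T)$ satisfies
\[
\int_{B(w,\tau\rho)\cap\Omega_T}|g|^2e^{-a^*(\Psi+T)-\varphi}
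\le\Big(C_0+\frac{Ce^{-(a^*-a)T}}{((1-\tau)\rho)^N}\Big)
\int_{B\cap\Omega_T}|g|^2e^{-\varphi}.
\]
\end{Lemma}

\begin{proof}
Fix an integer $k\ge a+1$. Near any point, $\cI(\Phi_a)$ has finitely many
generators $g_l$. By strong openness, $|g_l|^2e^{-q\Phi_a}$ is integrable near
the point for some $q>1$. So is $e^{-\epsilon'\psi}$ for small $\epsilon'>0$.
By H\"older's inequality and compactness, there are $\epsilon\in(0,1/3)$ and
finitely many balls $W\Subset D$ covering $L$, with generators $g_l$ near
$\overline W$, such that
\begin{equation}\label{eq:gen}
\int_W\sum_l|g_l|^2e^{-\Phi_a-3\epsilon\psi}<+\infty .
\end{equation}
For small $\rho_0<1$, the ball $B$ lies in one such $W$. Put $a^*=a+\epsilon$,
$p=a+2\epsilon$, $x=\Psi+T$ and
$\|g\|^2=\int_{B\cap\Omega_T}|g|^2e^{-\varphi}$.

Apply Lemma \ref{l:L2} with the slopes $a^*<p$ and a fixed $\theta$ with
$\sigma=1$. We get $h\in\cO(B^*)$ with
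\begin{equation}\label{eq:h}
\int_{B\cap\Omega_T}|h-g|^2e^{-a^*x-\varphi}
+\int_B|h|^2e^{-px_+-\varphi}\le C_1\|g\|^2,
\end{equation}
where $C_1$ depends only on $a$ and $\epsilon$. In particular
$h_z\in I(a\Psi)_z$ for all $z\in B$. Since $px_+\le pT+k\Psi_+$, Lemma
\ref{l:dict} and \eqref{eq:dict} show that $H=hF^k\in\Gamma(B,\cI(\Phi_a))$ and
$\int_B|H|^2e^{-\varphi}\le Ce^{pT}\|g\|^2$.

Let $z\in B(w,\tau\rho)$ and $\delta=(1-\tau)\rho^2/2$. Then
$B(z,2\delta)\subset B$, and $|\varphi-\varphi(z)|\le2$ on $B(z,2\delta)$.
Lemma \ref{l:div} and the mean value inequality give
\[
|H(z)|^2e^{-\varphi(z)}\le C\delta^{-N'}e^{pT}\|g\|^2\sum_l|g_l(z)|^2 .
\]
On $\Omega_0$ we have
$|h|^2e^{-(a+3\epsilon)\Psi}=|H|^2|F|^{6\epsilon}e^{-\Phi_a-3\epsilon\psi}$.
Since $x<0$ on $\Omega_T$, \eqref{eq:gen} yields
\[
\int_{B(w,\tau\rho)\cap\Omega_T}|h|^2e^{-a^*x-\varphi}
\le\int_{B(w,\tau\rho)\cap\Omega_T}|h|^2e^{-(a+3\epsilon)x-\varphi}
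\le C\delta^{-N'}e^{-\epsilon T}\|g\|^2 .
\]
Together with \eqref{eq:h}, this proves the lemma with $C_0=2C_1$.
\end{proof}

Taking $g=f$, we see that $f_z\in I(a\Psi)_z$ implies $f_z\in I(a^*\Psi)_z$
for $z\in L$. Hence
\begin{equation}\label{eq:gap}
a_z>0,\qquad f_z\notin I(a_z\Psi)_z\ \text{ if }a_z<+\infty,\qquad
a_z\notin(a,a^*)\ \text{ for }z\in L .
\end{equation}

\begin{Lemma}\label{l:prop}
Let $B\Subset D$ be a ball about $o$. There is a neighborhood $W\subset B$ of
$o$ such that, for all $T\ge0$ and $g\in A^0(B,T)$ with $g_o\in I(\Psi)_o$, we
have $g_z\in I(\Psi)_z$ for all $z\in W$.
\end{Lemma}

\begin{proof}
Take $k=2$. The functions $H\in\cO(B)$ with $H_o\in\cI(\Phi_1)_o$ generate a
coherent sheaf, and finitely many of them generate it near $o$. So it is
contained in $\cI(\Phi_1)$ on some neighborhood $W$ of $o$. Given $g$, apply
Lemma \ref{l:L2} with the slopes $1<2$ and $\varphi=0$. By Lemma \ref{l:dict},
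the resulting $H=hF^2$ is holomorphic on $B$, and $H_z\in\cI(\Phi_1)_z$ if and
only if $g_z\in I(\Psi)_z$. The lemma follows.
\end{proof}

\subsection{A limit Hilbert space}\label{sec:limit}

Fix a compact $L\subset D$, and for each $a\ge0$ fix $a^*$ as in Lemma
\ref{l:open}. Consider sequences with
\begin{equation}\label{eq:seq}
w_j\in L,\qquad T_j\to+\infty,\qquad\rho_j\to0,\qquad
T_j^{-1}\log\rho_j\to0 .
\end{equation}
Put $B_j=B(w_j,\rho_j)$ and $\varphi_j=\varphi_{w_j,\rho_j}$. Along these
sequences the second constant in Lemma \ref{l:open} tends to $0$.

Limits in $j$ are taken along a fixed free ultrafilter. Let $\cL$ be the
ultraproduct of the spaces $L^2(B_j,e^{-\varphi_j})$ (see \cite{Hei}). It is
the Hilbert space of bounded sequences $u=(u_j)$, modulo null vectors, with
$\langle u,v\rangle=\lim\langle u_j,v_j\rangle$. Given subspaces $M_j$, the
bounded sequences with $u_j\in M_j$ form a closed subspace of $\cL$. The
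orthogonal projection onto it acts termwise, by the projections onto
$\overline{M_j}$.

For $t\in\mathbb R$, let $E_t$ be the orthogonal projection of $\cL$ given by
multiplication by $\mathbb I_{\Omega_{T_j+t}}$. Let $\mathcal A_t^a\subset\cL$
be the subspace defined by $M_j=A^a(B_j,T_j+t)$, with functions extended by
zero. A smooth function $\zeta$ with compact support in the unit ball acts on
$\cL$ as multiplication by $\zeta_j(z)=\zeta((z-w_j)/\rho_j)$.

\begin{Lemma}\label{l:module}
$\zeta\mathcal A_t^a\subset\mathcal A_t^a$.
\end{Lemma}

\begin{proof}
Let $(g_j)\in\mathcal A^a_t$ and $x=\Psi+T_j+t$. The open set
$B_j\cap\{x<0\}$ is pseudoconvex, and the complex Hessian of $ax+\varphi_j$ is
at least $\rho_j^{-3}$ times the identity. H\"ormander's theorem
\cite[Chapter VIII]{Dem} gives $u_j$ on this set with
$\bar\partial u_j=g_j\bar\partial\zeta_j$ and
\[
\int|u_j|^2e^{-ax-\varphi_j}
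\le\rho_j^3\int|\bar\partial\zeta_j|^2|g_j|^2e^{-ax-\varphi_j}=O(\rho_j),
\]
where the last step uses Lemma \ref{l:open}. Thus
$\zeta_jg_j-u_j\in A^a(B_j,T_j+t)$ and $\|u_j\|\to0$.
\end{proof}

Let $Q$ be the orthogonal projection onto the closed span of all the spaces
$\zeta\cL$. It discards the mass that escapes to the boundary of $B_j$. It is
the strong limit of cutoffs $0\le\zeta^{(m)}\le1$ equal to $1$ on the ball of
radius $1-1/m$. Hence $Q$ commutes with $E_t$. By Lemma \ref{l:module} it
preserves $\mathcal A_t^a$, so it also commutes with the projection onto
$\mathcal A_t^a$. Put
\[
\cH_t^a:=Q\mathcal A_t^a,
\]
and let $\Pi_t^a$ be the orthogonal projection onto $\cH^a_t$. On $Q\cL$ it
agrees with the projection onto $\mathcal A_t^a$.

\begin{Lemma}\label{l:axioms}
Let $t\in\mathbb R$ and $s\ge0$.
\begin{enumerate}
\item $\cH_t^c\subset\cH_t^a$ for $c\ge a$, and
$E_{t+s}\cH_t^a\subset\cH_{t+s}^a$.
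\item $\operatorname{dist}(E_{t+s}u,\cH^a_{t+s})^2\ge
e^{-as}\operatorname{dist}(u,\cH_t^a)^2$ for $u\in\cH_t^0$ and $a>0$.
\item $\|E_{t+s}g\|^2\le C_0e^{-a^*s}\|g\|^2$ for $g\in\cH_t^a$ and $a\ge0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) is clear, and (2) is the limit of Lemma \ref{l:concave}. Lemma
\ref{l:open} gives $\|\zeta^{(m)}E_{t+s}g\|^2\le C_0e^{-a^*s}\|g\|^2$ for every
$m$. Letting $m\to\infty$ proves (3).
\end{proof}

\section{Proofs of Theorem \ref{thm:A} and Theorem \ref{thm:B}}

\subsection{Orthogonality in the limit}

The next proposition is the main step. We keep the setting of Section
\ref{sec:limit}.

\begin{Proposition}\label{p:orth}
For every $a\ge0$, $t\in\mathbb R$ and $s\ge0$,
\begin{gather}
E_{t+s}(\cH_t^0\ominus\cH_t^a)\perp\cH_{t+s}^a,\label{eq:orth}\\
\|E_{t+s}g\|^2\le e^{-as}\|g\|^2\qquad(g\in\cH_t^a).\label{eq:decay}
\end{gather}
\end{Proposition}

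\begin{proof}
Call $a$ \emph{good} if \eqref{eq:orth} holds for all $t$ and $s$. The number
$0$ is good.

\emph{Step 1. If $a$ is good and $0<p<a^*$, then
$\|E_{t+s}g\|^2\le e^{-ps}\|g\|^2$ on $\cH_t^a$.}

Represent $g\in\cH_t^a$ by $g_j\in A^a(B_j,T_j+t)$, and put $x=\Psi+T_j+t$. Fix
$\sigma,\epsilon>0$. Take $\theta,\lambda$ as in Lemma \ref{l:L2}, with the
slopes $0<p$ and $|\theta'|\le(1+\epsilon)/\sigma$. Then $\lambda\ge0$, and
$\lambda=0$ on $(-\infty,-\sigma]$. Let $h_j$ be the orthogonal projection of
$\theta(x)g_j$ onto the holomorphic functions in
$L^2(B_j^*,e^{-\lambda(x)-\varphi_j})$. Pythagoras' theorem and Lemma
\ref{l:L2} give
\begin{equation}\label{eq:pyth}
\int_{\{x<-\sigma\}}|g_j|^2e^{-\varphi_j}
\le\frac{1+\epsilon}{p\sigma}\int_{\{-\sigma\le x<0\}}|g_j|^2e^{-\varphi_j}
+\int\theta(x)e^{-\lambda(x)}g_j\overline{h_j}\,e^{-\varphi_j}.
\end{equation}

We show that the last term has limit $0$. For $S\ge0$, the restrictions of
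$h_j$ to $\{x<S\}$ define $h^S\in\mathcal A^0_{t-S}$, with
$\|h^S\|^2\le e^{p(S+\sigma)}\|g\|^2$. Write $Qh^S=u+v$, where
$v\in\cH^a_{t-S}$ and $u\in\cH^0_{t-S}\ominus\cH^a_{t-S}$. Let $s\ge0$. Since
$g=Qg$ and $a$ is good,
\[
\langle E_{t+s}g,h^0\rangle=\langle E_{t+s}g,E_{t+s}(u+v)\rangle
=\langle E_{t+s}g,E_tv\rangle .
\]
By Lemma \ref{l:axioms}(3),
$\|E_tv\|^2\le C_0e^{-a^*S+p(S+\sigma)}\|g\|^2$, which tends to $0$ as
$S\to+\infty$. Hence $\langle E_{t+s}g,h^0\rangle=0$ for all $s\ge0$. On
$(-\infty,0)$, the function $\theta e^{-\lambda}$ is a uniform limit of linear
combinations of the indicators of $(-\infty,-s)$, $s\ge0$. So the last term of
\eqref{eq:pyth} has limit $0$.

Passing to the limit in \eqref{eq:pyth} and letting $\epsilon\to0$, we obtain
\[
(1+p\sigma)\|E_{t+\sigma}g\|^2\le\|g\|^2 .
\]
Apply this $m$ times with $\sigma=s/m$, using Lemma \ref{l:axioms}(1), and let
$m\to\infty$.

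\emph{Step 2. If $a$ is good, $0<p<a^*$, $c>a$ and
$u\in\cH_t^0\ominus\cH_t^c$, then}
\begin{equation}\label{eq:step2}
\|\Pi^c_{t+s}E_{t+s}u\|^2\le(e^{-ps}-e^{-cs})_+\|u\|^2 .
\end{equation}

Let $u'=\Pi_t^au$. Then $u'\perp\cH_t^c$ and $\|u'\|\le\|u\|$. Since $a$ is
good, $E_{t+s}(u-u')$ is orthogonal to $\cH^a_{t+s}$, hence to $\cH^c_{t+s}$.
By Step 1 and Lemma \ref{l:axioms}(2),
\[
\|\Pi^c_{t+s}E_{t+s}u\|^2
=\|E_{t+s}u'\|^2-\operatorname{dist}(E_{t+s}u',\cH^c_{t+s})^2
\le(e^{-ps}-e^{-cs})\|u'\|^2 .
\]

\emph{Step 3. Induction.} Taking $p=c$ in \eqref{eq:step2}, we see that if $a$
is good, then so is every $c\in(a,a^*)$. If every $a<c$ is good, take $p=a$ in
\eqref{eq:step2} and let $a\uparrow c$; then $c$ is good. So the set of $c$
such that all of $[0,c]$ is good is nonempty, open and closed in $[0,+\infty)$.
This proves \eqref{eq:orth}. Step 1 with $p=a$ gives \eqref{eq:decay}, which is
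trivial for $a=0$.
\end{proof}

\subsection{Estimates on small balls}

For $B=B(w,\rho)\Subset D$ and $\varphi=\varphi_{w,\rho}$, put
\[
V_{w,\rho}(t):=\int_{B\cap\Omega_t}|f|^2e^{-\varphi},\qquad
G_{w,\rho}(t):=\inf_{v\in A^1(B,t)}\int_{B\cap\Omega_t}|f-v|^2e^{-\varphi}.
\]

\begin{Proposition}\label{p:small}
Let $L\subset D$ be compact. There is $\gamma>0$ with the following property.
For every $\epsilon>0$ there is $\eta>0$ such that, for all large $T$, all
$w\in L$ and all $\rho\in[e^{-\eta T},T^{-2}]$,
\begin{equation}\label{eq:min}
V_{w,\rho}(T)\le(1+\epsilon)G_{w,\rho}(T)+e^{-(1+\gamma)T}.
\end{equation}
If $s>0$ and $b\in(0,1)$ are also given, and $a_z>b$ on $L$, then $\eta$ can be
chosen so that moreover
\begin{equation}\label{eq:up}
V_{w,\rho}(T+s)\le(e^{-bs}+\epsilon)V_{w,\rho}(T)+e^{-2T}.
\end{equation}
\end{Proposition}

\begin{proof}
Write the number $a^*$ for $a=1$ as $1+3\gamma$. Let $M$ be the integral of
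$|f|^2$ over the part of $\Omega_0$ in a fixed compact neighborhood of $L$. If
one of the assertions fails, it fails along sequences \eqref{eq:seq} with
$\rho_j\le T_j^{-2}$. Write $V_j$ and $G_j$ for the corresponding functions.
Outside $B(w_j,\rho_j/2)$ we have $\varphi_j\ge T_j^2/4$. So the part of $V_j(t)$
coming from outside this ball is at most $Me^{-T_j^2/4}$. Consequently, a
vector of $\cL$ obtained from $f$ by restricting to sublevel sets and dividing
by numbers at least $e^{-CT_j}$ lies in $Q\cL$.

Suppose that \eqref{eq:up} fails. Then $V_j(T_j)\ge e^{-2T_j}$, so
$V_j(T_j)^{-1/2}f\,\mathbb I_{\Omega_{T_j}}$ defines a unit vector
$g\in\cH_0^b$. It satisfies $\|E_sg\|^2\ge e^{-bs}+\epsilon$, contrary to
\eqref{eq:decay}.

Suppose that \eqref{eq:min} fails. Put $Y_j=V_j-G_j$. Thus $Y_j(t)$ is the
squared norm of the projection of $f$ onto the closure of $A^1(B_j,t)$, and
\[
Y_j(T_j)>\epsilon G_j(T_j)+e^{-(1+\gamma)T_j}.
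\]
Among the nonnegative numbers $T_j,T_j-1,T_j-2,\dots$, choose $t_j$ maximizing
$e^{(1+2\gamma)t}Y_j(t)$. Then $Me^{(1+2\gamma)t_j}\ge e^{\gamma T_j}$, so
$\liminf t_j/T_j>0$. Therefore $w_j,t_j,\rho_j$ also satisfy \eqref{eq:seq},
and we form $\cL$ with these sequences. For an integer $0\le S\le t_j$, the
choice of $t_j$ and Lemma \ref{l:concave} give
\begin{align*}
Y_j(t_j-S)&\le e^{(1+2\gamma)S}Y_j(t_j),\\
G_j(t_j-S)&\le e^{S+T_j-t_j}G_j(T_j)
\le\epsilon^{-1}e^{S+T_j-t_j}Y_j(T_j)\le\epsilon^{-1}e^SY_j(t_j).
\end{align*}
Also $Y_j(t_j)\ge Y_j(T_j)\ge e^{-(1+\gamma)T_j}$. Hence
$Y_j(t_j)^{-1/2}f\,\mathbb I_{\Omega_{t_j-S}}$ is a bounded sequence, and it
defines a vector $f^S\in\cH^0_{-S}$. These vectors satisfy
\[
f^0=E_0f^S,\qquad\|\Pi_0^1f^0\|=1,\qquad
\|\Pi^1_{-S}f^S\|^2\le e^{(1+2\gamma)S}.
\]
By \eqref{eq:orth}, $\Pi_0^1f^0=E_0\Pi^1_{-S}f^S$. Lemma \ref{l:axioms}(3) now
gives $1\le C_0e^{-(1+3\gamma)S}e^{(1+2\gamma)S}$, which is false for large
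$S$.
\end{proof}

To return to the Lebesgue measure we average over $w$. Put
\[
m_\rho:=\int_{B(o,\rho)}e^{-\varphi_{o,\rho}}\ge c_n\rho^{3n},\qquad
\kappa_\rho:=m_\rho^{-1}\mathbb I_{B(o,\rho)}e^{-\varphi_{o,\rho}} .
\]
For a bounded measurable $\xi\ge0$ with compact support in $D$, and small
$\rho$, Fubini's theorem gives
\begin{equation}\label{eq:avg}
\int_{\Omega_t}(\xi*\kappa_\rho)|f|^2
=m_\rho^{-1}\int\xi(w)V_{w,\rho}(t)\,d\mu(w).
\end{equation}

\subsection{Proof of Theorem \ref{thm:A}}

(1) Let $L'\subset U$ be a compact neighborhood of $L$, and apply Proposition
\ref{p:small} to $L'$ with $\rho=T^{-2}$. Let $\tilde f$ be a competitor for
$G_U(T)$ with finite integral. For large $T$ and $w\in L'$, \eqref{eq:min}
gives
\[
V_{w,\rho}(T)\le(1+\epsilon)\int_{B(w,\rho)\cap\Omega_T}
|\tilde f|^2e^{-\varphi_{w,\rho}}+e^{-(1+\gamma)T}.
\]
Divide by $m_\rho$ and integrate over $w\in L'$. Since
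$\mathbb I_L\le\mathbb I_{L'}*\kappa_\rho\le\mathbb I_U$ for large $T$, we get
\[
V_L(T)\le(1+\epsilon)G_U(T)+CT^{6n}e^{-(1+\gamma)T}.
\]
Neither $C$ nor $\gamma$ depends on $\epsilon$, so (1) holds with $\gamma/2$.

(2) Let $U$ be a ball about $o$ contained in the neighborhood given by Lemma
\ref{l:prop}. That lemma shows that every competitor for $G_o(t)$ with finite
integral restricts to a competitor for $G_U(t)$. Thus $G_U\le G_o$. By Lemma
\ref{l:concave}, $G_U(t)\ge G_U(0)e^{-t}$ with $G_U(0)>0$. So (1) gives
$V_W\le(1+o(1))G_o$ for any neighborhood $W\Subset U$ of $o$. Under the
additional hypothesis,
\[
e^t(V_D(t)-V_W(t))\le\int_{\Omega_t\setminus W}|f|^2e^{-\Psi}\to0 .
\]
Hence $G_o\le V_D\le(1+o(1))G_o$. \qed

\subsection{Proof of Theorem \ref{thm:B}}

Fix $\epsilon,s>0$. Choose $b\in(0,1)$ with $e^{-bs}\le e^{-s}+\epsilon$, and a
compact neighborhood $L$ of $\operatorname{supp}\chi$ on which $a_z>b$. Take
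$\gamma,\eta$ from Proposition \ref{p:small}, decrease $\eta$ so that
$3n\eta<\min\{\gamma,1\}$, and put $\rho=e^{-\eta T}$. After division by
$m_\rho$, the error terms in \eqref{eq:min} and \eqref{eq:up} are $o(e^{-T})$.

Let $\chi^-(w)$ and $\chi^+(w)$ be the infimum and the supremum of $\chi$ on
$B(w,\rho)$. For large $T$ they are supported in $L$, and
\begin{equation}\label{eq:sand}
\chi-\omega_{2\rho}\le\chi^-*\kappa_\rho\le\chi\le\chi^+*\kappa_\rho
\le\chi+\omega_{2\rho}.
\end{equation}
Choose $b'\in(0,1)$ with $b'+\alpha\eta>1$. Admissibility gives
\begin{equation}\label{eq:layer}
\int_{\Omega_T}\omega_{2\rho}|f|^2
\le e^{-b'T}\int_{\Omega_0}\omega_{2\rho}|f|^2e^{-b'\Psi}=o(e^{-T}).
\end{equation}

Integrate \eqref{eq:up} against $m_\rho^{-1}\chi^+$, and use
\eqref{eq:avg}--\eqref{eq:layer}. This gives
\begin{equation}\label{eq:U}
\ell(T+s)\le(1+2\epsilon e^s)\ell(T)+o(1).
\end{equation}

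Next let $t'\ge T$, and let $\tilde f$ be a competitor for $G_\chi(t')$ with
finite integral. If $\chi^-(w)>0$, then $f-\tilde f\in A^1(B(w,\rho),t')$.
Lemma \ref{l:concave} and \eqref{eq:min} show that
\[
e^{t'}\int_{B(w,\rho)\cap\Omega_{t'}}|\tilde f|^2e^{-\varphi_{w,\rho}}
\ge e^{t'}G_{w,\rho}(t')\ge e^TG_{w,\rho}(T)
\ge\frac{e^TV_{w,\rho}(T)-e^{-\gamma T}}{1+\epsilon}.
\]
Integrate the outer terms against $m_\rho^{-1}\chi^-$, and use
\eqref{eq:avg}--\eqref{eq:layer} again. We obtain
\begin{equation}\label{eq:Lo}
\inf_{t'\ge T}\ell(t')\ge\inf_{t'\ge T}e^{t'}G_\chi(t')
\ge\frac{\ell(T)}{1+\epsilon}-o(1).
\end{equation}

As $\epsilon$ is arbitrary, \eqref{eq:Lo} proves (1) and (2). Together with
\eqref{eq:U}, it proves (3) for each fixed $s$. For $0\le s\le S$, (2) bounds
$\ell(t+s)$ asymptotically from below by $\ell(t)$ and from above by
$\ell(t+S)$, uniformly in $s$. This gives the local uniformity.

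Finally, let $a_z=1$ and $\chi(z)>0$. Then $f_z\notin I(\Psi)_z$ by
\eqref{eq:gap}, and $\chi$ has a positive lower bound on a ball about $z$.
Lemma \ref{l:concave} on this ball gives $\liminf\ell(t)>0$. \qed

\section{Proofs of the corollaries}

\subsection{Proof of Corollary \ref{c:JM}}

Here $\Psi=2c\psi-2\log|F|$, $f\equiv1$ and $M_U(r)=V_U(-2\log r)$. By strong
openness, $e^{-\Psi}=|F|^2e^{-2c\psi}$ is not integrable near $o$. So
$1_o\notin I(\Psi)_o$. For $0<b<1$ and $c'<c$ we have
\[
e^{-b\Psi}=\big(|F|^2e^{-2c'\psi}\big)^b
\big(e^{-2b(c-c')\psi/(1-b)}\big)^{1-b}.
\]
Taking $c'$ close to $c$ and using H\"older's inequality, we see that
$c_z^F(\psi)\ge c$ implies $a_z\ge1$. In particular $a_o=1$.

(1) By Lemma \ref{l:concave}, $\Gamma(R):=\lim e^tG_{B_R}(t)$ exists in
$(0,+\infty]$. It is nondecreasing in $R$. For $R'>R$, Theorem \ref{thm:A}(1)
gives
\[
\Gamma(R)\le\liminf e^tV_{B_R}(t)\le\limsup e^tV_{B_R}(t)\le\Gamma(R').
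\]
So (1) holds wherever the monotone function $\Gamma$ is continuous.

(2) The function $z\mapsto a_z$ is lower semicontinuous, so
$a(R):=\min_{\overline{B_R}}a_z$ exists and lies in $(0,1]$. By
\eqref{eq:gap}, on a compact set each finite value of $a_z$ is followed by an
interval free of values. So there are only countably many values. Hence all
but countably many $R$ lie in one of countably many open intervals on which the
monotone function $a(R)$ is constant.

Let $I$ be such an interval, with value $a$. For $R\in I$, the minimum $a$ is
attained in the open ball $B_R$. Fix $R_1\in I$. For each rational $b<a$, the
function $e^{-b\Psi}$ is integrable on $B_{R_1}\cap\Omega_0$. By Fubini's
theorem, for almost every $R<R_1$ and all these $b$,
\[
\int_{B_{R_1}\cap\Omega_0}e^{-b\Psi}\,\big||z|-R\big|^{-1/2}<+\infty .
\]
For $\chi=\mathbb I_{B_R}$ and small $\delta$ we have
$\omega_\delta\le\delta^{1/2}||z|-R|^{-1/2}\mathbb I_{B_{R_1}}$. Thus, for almost
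every $R\in I$, this $\chi$ is admissible for $a\Psi$. Theorem \ref{thm:B},
applied to $a\Psi$ through \eqref{eq:scale}, proves (2).

(3) Take a smooth $\chi$ with compact support in $U$, with $0\le\chi\le1$ and
$\chi=1$ near $o$. It is admissible. Since $e^{-\Psi}$ is integrable on $U$
away from $o$, we have $V_U-V_\chi=o(e^{-t})$. Apply Theorem \ref{thm:B}. \qed

\subsection{Proof of Corollary \ref{c:K}}

Near $o$, the zero set of $\cI(\psi)$ is $\{o\}$. By the Nullstellensatz and
strong openness, there are $p>1$ and an integer $N>p$ such that every
$|z_i|^{2N}e^{-p\psi}$ is integrable near $o$. With $b=(N-p)/(N-1)<1$,
\[
|z_i|^2e^{-\psi}=(|z_i|^{2N}e^{-p\psi})^{1/N}(e^{-b\psi})^{1-1/N}.
\]
By H\"older's inequality, $\cI(\psi)_o$ is the maximal ideal. So for $f\equiv1$
we have $G_o(t)=1/K_{\Omega_t}(o,o)$, and Theorem \ref{thm:A}(2) applies. \qed

\subsection{Proof of Corollary \ref{c:O}}

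By a partition of unity we may work in a chart, with $dV=d\mu$ and
$\Theta=\psi+q$, where $\psi$ is plurisubharmonic and $q$ is smooth. Take
$F\equiv f\equiv1$, and put $\tilde\ell(t)=e^t\int_{\{\Theta<-t\}}\chi$.

Given $\epsilon>0$, use a smooth partition of unity to write
$\chi=\sum\chi_i$, where $|q-q_i|\le\epsilon$ on $\operatorname{supp}\chi_i$ for
some constants $q_i$. Then
\[
\sum_ie^tV_{\chi_i}(t+q_i+\epsilon)\le\tilde\ell(t)
\le\sum_ie^tV_{\chi_i}(t+q_i-\epsilon).
\]
Let $m(t)=\sum_ie^{t-q_i}V_{\chi_i}(t)$. By Theorem \ref{thm:B}, $m$ has a
limit, $m(t+s)\approx m(t)$ locally uniformly in $s$, and for large $t$
\[
e^{-2\epsilon}m(t)-\epsilon\le\tilde\ell(t)\le e^{2\epsilon}m(t)+\epsilon .
\]
As $\epsilon$ is arbitrary, $\tilde\ell$ has a limit in $[0,+\infty]$, and
$\tilde\ell(t+s)\approx\tilde\ell(t)$ locally uniformly in $s$. Integration by
parts gives
\[
\int_{\{-t-1\le\Theta<-t\}}\chi e^{-\Theta}
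=\tilde\ell(t)-\tilde\ell(t+1)+\int_t^{t+1}\tilde\ell(s)\,ds
\approx\tilde\ell(t).
\]
The level set $\{\Theta=-t-1\}$ contributes
$\lim_{s\uparrow1}\tilde\ell(t+s)-\tilde\ell(t+1)=o(1+\tilde\ell(t))$. This
proves the first assertion. The second follows, because locally bounded
positive measures that converge on nonnegative smooth test functions converge
weakly. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{l:L2}}

Exhaust the pseudoconvex set $B^*$ by relatively compact pseudoconvex open sets
$U_m$. Near $\overline{U_m}$, take smooth plurisubharmonic functions
$x_\nu\downarrow x$. Since $\{x_\nu<0\}\subset\Omega_T$ and $\theta$ vanishes
near $[0,+\infty)$, the function $\theta(x_\nu)g$, extended by zero, is smooth
on $U_m$. Its $\bar\partial$ is $\theta'(x_\nu)g\,\bar\partial x_\nu$. As
$\lambda'\ge0$ and $\lambda''=(p-a)|\theta'|$, we have
\[
i\partial\bar\partial(\lambda(x_\nu)+\varphi)
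\ge(p-a)|\theta'(x_\nu)|\,i\partial x_\nu\wedge\bar\partial x_\nu .
\]
H\"ormander's theorem \cite[Chapter VIII]{Dem} gives $h_{m,\nu}\in\cO(U_m)$
with
\[
\int_{U_m}|h_{m,\nu}-\theta(x_\nu)g|^2e^{-\lambda(x_\nu)-\varphi}
\le\frac1{p-a}\int_{U_m}|\theta'(x_\nu)|\,|g|^2e^{-\lambda(x_\nu)-\varphi}.
\]
The integrand on the right is at most $C|g|^2\mathbb I_{\Omega_T}$, so the right
side converges as $\nu\to\infty$. The weights on the left have a positive lower
bound on $U_m$ independent of $\nu$, and
$|\theta(x_\nu)g|\le|g|\mathbb I_{\Omega_T}$. So a subsequence of $h_{m,\nu}$
converges locally uniformly. By Fatou's lemma, its limit satisfies the required
estimate on $U_m$. The same argument as $m\to\infty$ produces $h$. \qed

\subsection{Two examples}\label{sec:eg}

Take $n=1$ and $F\equiv f\equiv1$.

(1) Let $g$ be concave and nondecreasing on $[0,+\infty)$, with $g(0)=0$,
$g'\le1/2$ and $g(t)/t\to0$. The map $y\mapsto y+g(-y)$ is a concave increasing
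bijection of $(-\infty,0]$. Its inverse $h$ is convex and increasing, so
$\psi=h(\log|z|^2)$ is subharmonic on the unit disc. We have $a_o=1$ and
\[
e^t\mu(\Omega_t)=\pi e^{g(t)}.
\]
So the slowly varying factor can grow like $t^\beta$ for any real $\beta\ge0$,
or like $e^{t/\log t}$. Its growth is not restricted to the integer powers of
$t$ that occur for analytic singularities, and the convergence in Theorem
\ref{thm:B}(3) can be arbitrarily slow.

(2) Let $D=\mathbb C$, $\psi=\log|z|^2$ and
$U=\bigcup_{k\ge0}\{e^{-2k-1}<|z|^2<e^{-2k}\}$. Then $a_z\ge1$ everywhere, but
$e^tV_U(t)$ is periodic and not constant. So Theorem \ref{thm:B} fails without
a condition on the oscillation of $\chi$.

\end{document}
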